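\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=1in,vmargin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\fS}{{\mathfrak S}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\Om}{\Omega}
\newcommand{\SSym}{\fS\mathrm{Sym}}
\newcommand{\PSym}{{\mathfrak P}\mathrm{Sym}}
\newcommand{\NSym}{\mathrm{NSym}}
\newcommand{\cc}[1]{\mathsf{#1}}
\newcommand{\SP}{\cc{\#P}}
\newcommand{\GapP}{\cc{GapP}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\gap}{gap}

\begin{document}
\pagestyle{plain}

\title{Antipodes without involutions:\\ the Poirier--Reutenauer Hopf algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
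Benedetti and Sagan used sign-reversing involutions to find cancellation-free antipode formulas in a number of Hopf algebras. In the Poirier--Reutenauer algebra of Young tableaux they could treat only certain hooks, and they asked whether one involution might handle many algebras at once. We show that the antipode of this algebra is as complicated as a signed count can be. Every difference of two $\SP$ functions is exactly an antipode coefficient, for a pair of tableaux which can be written down in polynomial time and of which the first is row superstandard. It follows that a cancellation-free formula with efficiently recognizable terms exists if and only if $\cc{UP}=\cc{PP}$, in which case the polynomial hierarchy collapses. Barring this, no general involution with efficiently recognizable fixed points can remove all cancellation from Takeuchi's formula. The proof rests on a new rule which expresses a large family of antipode coefficients by moves on an abacus.
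\end{abstract}

\section{Introduction}

Let $H=\oplus_{n\ge0}H_n$ be a connected graded Hopf algebra with product $m$ and coproduct $\Delta$. Given a composition $\alpha=(\alpha_1,\dots,\alpha_k)$ of $n\ge1$, write $\Delta_\alpha$ for the component of the iterated coproduct which maps $H_n$ to $H_{\alpha_1}\otimes\dots\otimes H_{\alpha_k}$. Takeuchi's formula~\cite{Tak} for the antipode of $x\in H_n$ reads
\begin{equation}\label{tak}
S(x)=\sum_{\alpha}(-1)^{k}\,m^{k-1}\Delta_\alpha(x).
\end{equation}
If $H$ has a basis whose structure constants count something, then~\eqref{tak} presents each coefficient of $S$ as a signed count. The \emph{antipode problem} asks for a formula in which no two terms cancel. Benedetti and Sagan~\cite{BS} attacked it by pairing off terms of~\eqref{tak} with sign-reversing involutions, and they asked whether there is a meta-involution which would do so for many Hopf algebras simultaneously.

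The last of their nine examples is the Poirier--Reutenauer algebra $\PSym$~\cite{PR}. It has a basis element $\bP$ for each standard Young tableau $P$. Define integers $c(P,Q)$ by
$$
S(\bP)=\sum_Q c(P,Q)\,\bQ .
$$
When $P$ is a column superstandard hook, this sum has a single term~\cite{BS}. As far as we know, no cancellation-free formula has been proposed in general. Our aim is to explain why.

We need to say what counts as a formula. A function is in $\SP$ if it counts objects which have size polynomial in the input and can be recognized in polynomial time. This covers the usual combinatorial interpretations by tableaux, orientations, paths, and so on. A function is in $\GapP$ if it is a difference of two $\SP$ functions~\cite{FFK}. By a \emph{cancellation-free formula} for $c$ we mean an expression $c=c^+-c^-$ where $c^+,c^-\in\SP$ and, for every $(P,Q)$, at least one of $c^+(P,Q)$ and $c^-(P,Q)$ is zero. Let $R_\la$ be the \emph{row superstandard} tableau of shape $\la$, whose rows, read from the top down, contain $1,2,3,\dots$ in order.

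\begin{thm}\label{main}
The function $c$ is in $\GapP$. Conversely, for every $f\in\GapP$ there is a polynomial-time algorithm which, on input $w$, produces a partition $\la$ and a standard Young tableau $Q$ with
$$
c(R_\la,Q)=f(w).
$$
\end{thm}

Here and throughout, partitions and tableaux are written out cell by cell. Theorem~\ref{main} is unconditional. It reduces the antipode problem for $\PSym$ to a standard question about complexity classes.

\begin{cor}\label{equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] There is a cancellation-free formula for $c(P,Q)$.
\item[(b)] There is a cancellation-free formula for $c(R_\la,Q)$.
\item[(c)] $\cc{UP}=\cc{PP}$.
\end{enumerate}
In particular, (a) implies $\cc{NP}=\cc{coNP}$.
\end{cor}

Statement (c) is believed to be false. If it is, then a meta-involution which applies to $\PSym$ must either leave some cancellation behind or have fixed points which cannot be recognized efficiently. This happens even though $\PSym$ lies between two tame algebras,
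$$
\NSym\subset\PSym\subset\SSym .
$$
The antipode of the noncommutative symmetric functions $\NSym$ permutes the ribbon basis up to sign, and the antipode coefficients of the Malvenuto--Reutenauer algebra $\SSym$ can be computed in polynomial time.

In Section~\ref{pr} we recall the two larger algebras and put $c(R_\la,Q)$ in terms of standard tableaux of shape $\la$. In Section~\ref{abacus} we take $Q$ to be the insertion tableau of a layered permutation with long layers. Most of Takeuchi's terms then cancel, and what survives is a signed count of games on an abacus. Section~\ref{system} builds such a game from a system of linear equations, and Section~\ref{hist} shows that the ways to play it correspond to the solutions. The two results above are deduced in Section~\ref{formulas}. We close with some open problems.

Let us place this work among earlier results. Aguiar and Ardila~\cite{AA} solved the antipode problem for generalized permutahedra and for many families which embed in them. Benedetti and Bergeron~\cite{BB} studied it for linearized Hopf monoids. Aguiar and Sottile~\cite{AS} gave antipode formulas for $\SSym$, and Xu and Yu~\cite{XY} proved the two conjectures about $\SSym$ made in~\cite{BS}. The involution for Schur functions requested in~\cite{BS} was recently found by Cho, Hwang, and Lee~\cite{CHL}.

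On the complexity side, Pak and Robichaux~\cite{PRo} showed that many structure constants lie in $\GapP$. The model for our main theorem is the work of Ikenmeyer, Pak, and Panova~\cite{IPP}, who proved that symmetric group characters are $\GapP$-complete and deduced that their absolute values have no combinatorial interpretation unless the polynomial hierarchy collapses. We borrow from them the device of scaling the parameters by a large integer and creating a sign by a perturbation of size one. Our use of operators which add cells to a shape is in the tradition of Fomin and Greene~\cite{FG}.

\section{The Poirier--Reutenauer Hopf algebra}\label{pr}

The Malvenuto--Reutenauer algebra $\SSym$~\cite{MR} has the permutations as a basis. The product of $\si\in\fS_m$ and $\tau\in\fS_n$ is the sum of all shuffles of $\si$ with the word obtained by adding $m$ to each letter of $\tau$. The coproduct of $\si$ is the sum of $\st(\si')\otimes\st(\si'')$ over all ways to write $\si$ as a concatenation $\si'\si''$. Here $\st$ is standardization, which replaces the letters of a word by $1,2,\dots$ in the same relative order. We write $[\pi]F$ for the coefficient of $\pi$ in $F$.

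Let $\si,\pi\in\fS_n$. Call an interval $I\subseteq[n]$ \emph{good} if the subword of $\si$ in the positions $I$ has the same standardization as the subword of $\pi$ with the values $I$. A permutation occurs at most once in any product of permutations, so~\eqref{tak} becomes
\begin{equation}\label{good}
[\pi]S(\si)=\sum_{(I_1,\dots,I_k)}(-1)^k,
\end{equation}
where the sum is over all ways to cut $[n]$ into consecutive nonempty good intervals. The right side is the corner entry of the inverse of a unitriangular matrix, namely the one whose $(i,j)$ entry, for $0\le i<j\le n$, records whether $\{i+1,\dots,j\}$ is good. So $[\pi]S(\si)$ can be computed in polynomial time.

Let $P(\si)$ be the Robinson--Schensted insertion tableau of $\si$. The permutations with a given insertion tableau form a \emph{Knuth class}; see~\cite{Sag} for background. The sums
$$
\bP=\sum_{\si\,:\,P(\si)=P}\si
$$
span the sub-Hopf algebra $\PSym$. Thus, for any $\pi$ with $P(\pi)=Q$,
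\begin{equation}\label{cPQ}
c(P,Q)=\sum_{\si\,:\,P(\si)=P}[\pi]S(\si).
\end{equation}

Let $\si^o$ be the permutation obtained by reversing $\si\in\fS_n$ and replacing each letter $a$ by $n+1-a$. Reflecting the intervals in~\eqref{good} gives $[\pi]S(\si)=[\pi^o]S(\si^o)$, as noted in~\cite{BS}. This operation also preserves the Knuth relations.

We draw partitions in English notation. \emph{Label} the cells of $\la$ with $1,2,\dots,n$ from left to right in each row, starting with the bottom row. For a standard tableau $T$ of shape $\la$, let $u_T$ be the word whose $i$th letter is the label of the cell containing $i$. For example, if $\la=(3,2)$, then
$$
\text{the labels are }\ \begin{matrix}3&4&5\\1&2\end{matrix}\ ,\qquad\text{and}\qquad
T=\begin{matrix}1&2&4\\3&5\end{matrix}\quad\text{gives}\quad u_T=34152 .
$$

\begin{lem}\label{super}
If $\la$ is a partition of $n$ and $\pi\in\fS_n$, then
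$$
c(R_\la,P(\pi^o))=\sum_T\,[\pi]S(u_T),
$$
where the sum is over all standard tableaux $T$ of shape $\la$.
\end{lem}

\begin{proof}
The inverse of $u_T$ is the row word of $T$. This word has insertion tableau $T$, and its recording tableau depends only on $\la$. So the row words are exactly the permutations with that recording tableau, and the $u_T$ form a Knuth class. Hence so do the $u_T^o$. When $T=R_\la$, the word $u_T^o$ is the row word of $R_\la$. So the latter class is the one with insertion tableau $R_\la$. Now apply~\eqref{cPQ} and the symmetry above.
\end{proof}

By~\eqref{good}, the sum in the lemma is a signed count of chains of partitions from $\emptyset$ to $\la$. Each step of a chain adds a skew shape whose cells must be filled in an order prescribed by $\pi$. So $c(R_\la,Q)$ is again an entry of the inverse of a unitriangular matrix, now indexed by the partitions inside $\la$. It can therefore be computed in time $n^{O(r)}$ when $\la$ has $r$ rows, and our construction will have to use many rows.

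\section{The abacus rule}\label{abacus}

The \emph{layered permutation} with layer sizes $g=(g_1,\dots,g_l)$ is the word $\pi_g$ which lists the smallest $g_1$ integers in decreasing order, then the next $g_2$ in decreasing order, and so on. For instance, $\pi_{(3,2)}=32154$. Put
$$
Q_g=P(\pi_g^o).
$$

Fix $r$. A partition $\mu$ with at most $r$ parts is encoded by \emph{beads} in the positions
$$
B(\mu)=\{\mu_i+r-i\ :\ 1\le i\le r\}.
$$
Adding a cell in row $i$ and column $j$ moves a bead from $b-1$ to $b$, where $b=j-i+r$. We call $b$ the \emph{position} of the cell. We picture the positions on a vertical runner, with larger numbers higher.

A \emph{state} is a pair $(B,h)$, where $B$ is a set of $r$ beads and the \emph{head} $h$ is either one of them or $\infty$. A bead $a$ is \emph{low} if $a<h$ and \emph{high} otherwise. A \emph{move} from $(B,h)$ consists of an injection $\phi:B\to\mathbb N$ with $\phi(a)\ge a$ for all $a$, together with a distinguished bead $a^*$, the \emph{leader}, satisfying $\phi(a^*)>a^*$. The new state is $(\phi(B),h')$, where $h'=\phi(a^*)$. We require one of the following two conditions.
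\begin{enumerate}
\item[(A)] The leader is low. All other low beads below $h'$ are fixed. Each low bead at or above $h'$ ends strictly below the starting position of the next low bead, if there is one.
\item[(B)] The leader is high and rises by one. All low beads are fixed, except that one of them may be sent above $h'$.
\end{enumerate}
In both cases we also require that each high bead other than the leader is either fixed, or lies below $h'$ and rises by one. In the latter event we say that it is \emph{pushed}.

A \emph{final move} has no leader. In it the high beads are fixed, and each low bead ends strictly below the starting position of the next low bead, if there is one.

The \emph{size} of a move or final move is $\sum_a(\phi(a)-a)$. Its \emph{sign} is $(-1)^{i+j}$, where $i$ is the number of pairs of beads whose order is reversed and $j$ is the number of pushed beads. A \emph{history} of type $g=(g_1,\dots,g_l)$ starts at $(B(\emptyset),\infty)$ and consists of moves of sizes $g_1,\dots,g_{l-1}$ followed by a final move of size $g_l$. Its sign is the product of their signs.

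\begin{thm}\label{rule}
Let $\la$ be a partition of $n$ with at most $r$ parts, and let $g$ be a composition of $n$ all of whose parts exceed $r$. Then $(-1)^n c(R_\la,Q_g)$ is the sum of the signs of the histories of type $g$ which end at $B(\la)$.
\end{thm}

\begin{proof}
We apply Lemma~\ref{super} with $\pi=\pi_g$ and expand using~\eqref{good}. The subword of $\pi_g$ with values in an interval $I$ is layered, its layers being the intersections of $I$ with those of $\pi_g$.

Cells can be added to a partition in decreasing order of their labels exactly when they form a vertical strip. A vertical strip has at most $r$ cells. So a good interval cannot contain a whole layer, and therefore meets at most two layers. A good interval inside one layer adds a vertical strip. One which meets two layers adds a vertical strip $V$ and then a vertical strip $V'$, with every label in $V$ smaller than every label in $V'$.

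We claim that ``label'' can be replaced by ``position'' in the last condition. Labels and positions order the cells of a skew shape in the same way unless it contains a $2\times2$ square. Such a square in $V\cup V'$ would have its left column in $V$ and its right column in $V'$. Its northwest and southeast cells would then violate both versions of the condition. This proves the claim.

Next we translate into linear algebra, with all operators acting on the right. Take a vector space with basis $e_0,\dots,e_{n+r}$, and identify $\mu$ with the wedge product of the $e_a$, $a\in B(\mu)$, in increasing order. For a set $A$ of positions, let $N_A$ send $e_{b-1}$ to $e_b$ for $b\in A$ and kill the other basis vectors. Then the $r$th exterior power
$$
E_A(z)=\textstyle\bigwedge^r(1-zN_A)
$$
adds, with weight $(-z)^{|V|}$, each vertical strip $V$ whose positions lie in $A$. We omit $A$ when it is the set of all positions.

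In a term of~\eqref{good}, single out for each $j<l$ the interval containing the last element of the $j$th layer. These $l-1$ intervals are distinct. The $j$th consists of a nonempty piece of layer $j$ and a possibly empty piece of layer $j+1$. Classifying by the largest position $h$ used by the first piece, we see that it is enumerated by
$$
J_j=\sum_h\big(E_{\le h}(z_j)-E_{<h}(z_j)\big)E_{>h}(z_{j+1}).
$$
What remains of layer $j$ is cut up arbitrarily, with a factor $-1$ for each piece, and this is enumerated by $E(z_j)^{-1}$. So $(-1)^{n+l-1}c(R_\la,Q_g)$ is the coefficient of $z_1^{g_1}\cdots z_l^{g_l}\,\la$ in
$$
\emptyset\cdot E(z_1)^{-1}J_1E(z_2)^{-1}J_2\cdots J_{l-1}E(z_l)^{-1}.
$$
Group together the factors involving the same variable $z=z_j$. For $j<l$ we get
\begin{equation}\label{X}
E_{>h}E^{-1}\big(E_{\le h'}-E_{<h'}\big),
\end{equation}
where $h$ and $h'$ are the summation indices in $J_{j-1}$ and $J_j$, and $h=\infty$ if $j=1$. For $j=l$ we get $E_{>h}E^{-1}$. It suffices to show that the negative of~\eqref{X} enumerates the signed moves with new head $h'$, and that $E_{>h}E^{-1}$ enumerates the signed final moves.

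Let $\tau_a=\sum_{b\ge a}z^{b-a}e_b$. The operator $(1-zN_{>h})(1-zN)^{-1}$ sends $e_a$ to $\tau_a$ if $a<h$, and fixes $e_a$ otherwise. If $a<b$, then
\begin{equation}\label{trunc}
\tau_a\wedge\tau_b=\big(e_a+ze_{a+1}+\dots+z^{b-1-a}e_{b-1}\big)\wedge\tau_b .
\end{equation}
Applying this to consecutive low beads gives the rule for final moves.

For~\eqref{X} we multiply further by $1-zN_{\le h'}$ or by $1-zN_{<h'}$. The first of these sends $\tau_a$ to $e_a+z^{h'+1-a}\tau_{h'+1}$ if $a\le h'$, and fixes $\tau_a$ otherwise. It sends $e_a$ to $e_a-ze_{a+1}$ if $a<h'$, and fixes $e_a$ otherwise. For the second, replace $h'$ by $h'-1$. The two resulting matrices differ only in column $h'$, and minors are linear in that column. So the negative of~\eqref{X}, applied to $B$, consists of the terms containing $e_{h'}$ in the wedge product over $a\in B$ of the following vectors:
$$
\begin{array}{c|c|c|c|c}
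 & a<h'-1 & a=h'-1 & a=h' & a>h'\\ \hline
a\text{ low} & e_a+z^{h'-a}\tau_{h'} & e_a+z\tau_{h'} & z\tau_{h'+1} & \tau_a\\
a\text{ high} & e_a-ze_{a+1} & e_a+ze_{h'} & 0 & e_a
\end{array}
$$
Since $\tau_{h'}\wedge\tau_{h'}=0$, at most one low bead below $h'$ contributes $\tau_{h'}$, and the others are fixed. Call the bead which supplies $e_{h'}$ the leader. If it is low, then applying~\eqref{trunc} to the low beads at or above $h'$ gives the moves of type (A). If it is high, then it starts at $h'-1$ and we get the moves of type (B). The terms $-ze_{a+1}$ are the pushes, and reordering the wedge product accounts for the rest of the sign.
\end{proof}

To illustrate, take $r=2$ and $\la=g=(3,3)$, so that we must get from $\{0,1\}$ to $\{3,4\}$. There are three first moves. The leader can go from $1$ to $4$, and then the final move takes $0$ to $3$. The leader can go from $0$ to $3$, and then the final move takes $1$ to $4$; here both moves are negative. Or the leader can go from $0$ to $1$ while the other bead goes to $3$, but this leaves no low bead for the final move. Thus
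$$
c\left(\ \begin{matrix}1&2&3\\4&5&6\end{matrix}\ ,\quad \begin{matrix}1&4\\2&5\\3&6\end{matrix}\ \right)=2 .
$$
This agrees with~\eqref{good}: with $\pi=321654$, the words $u_T=456123$ and $451623$ each contribute $1$, and the other three contribute $0$.

\section{Systems of equations}\label{system}

By a \emph{system} we mean a list of $e\ge1$ equations
$$
\sum_{p=1}^v C_{ip}x_p=c_i\qquad(1\le i\le e)
$$
in $v=2k\ge2$ unknowns $x_p\in\{0,1\}$. We require that $C_{ip}\in\{0,1,2\}$, that $c_i\in\{1,2,3\}$, and that every solution have exactly $k$ ones. The \emph{gap} of the system is
$$
\gap=\sum_{\text{solutions }x}(-1)^{x_1}.
$$

\begin{lem}\label{cook}
Let $f\in\GapP$. Given $w$, one can construct in polynomial time two systems with the same values of $e$ and $v$ whose gaps are $f(w)$ and $-f(w)$.
\end{lem}

\begin{proof}
Write $f=f_0-f_1$ with $f_0,f_1\in\SP$. By the standard simulation of algorithms by circuits~\cite{AB}, we can construct a circuit of NAND gates which accepts exactly $f_0(w)$ inputs with first bit $x_1=0$ and exactly $f_1(w)$ inputs with $x_1=1$.

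Introduce an unknown for each input bit and each gate. For a gate with inputs $y,y'$ and output $y''$, introduce a further unknown $s$ and the equation $y+y'+2y''+s=3$. This determines $y''$ and $s$, and it makes $y''$ the NAND of $y$ and $y'$. Add an equation saying that the output of the circuit is $1$. Finally, for every unknown $x$ so far, introduce an unknown $\bar x$ and the equation $x+\bar x=1$. The result is a system with gap $f(w)$. Exchanging the names of $x_1$ and $\bar x_1$ negates the gap.
\end{proof}

We now turn a system into a pair $(\la,g)$. Here is the idea. We first spread the beads far apart. A short layer can then only move the head down, while a very long layer can carry the lowest bead to the top, and the head with it. So the head can be made to sweep down the abacus once for each unknown. Each sweep has one layer fewer than it has beads to visit, and the place where it skips a bead records the value of the unknown. The final positions test the equations.

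Set
$$
d=e+6,\qquad r=v+d+1,\qquad L=2r^2 .
$$
For $1\le m\le d-1$ and $1\le p\le v$, define $a_m^{(p)}$ and $b_m$ by the following table, in which $\chi$ is $1$ for a true statement and $0$ for a false one.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
m & a_m^{(p)} & b_m\\ \hline
1 & 2L & 0\\
2 & L & kL+1\\
i+2\quad(1\le i\le e) & (1+C_{ip})L & (k+c_i)L\\
e+3 & L+\chi(p=1) & kL+1\\
e+4 & L & kL\\
e+5=d-1 & 2L & 2vL+1
\end{array}
$$
Also put $a_d^{(p)}=0$ and $b_0=b_d=0$. Let
$$
M=4r^2+v^2L+\sum_{m,p}a_m^{(p)}+\sum_m b_m,\qquad G=4M,\qquad \Om_p=Gr(v+p).
$$
The composition $g$ is the concatenation of three lists.
\begin{enumerate}
\item The \emph{launches} $(G-1)(r-i)$ for $i=1,\dots,r-1$.
\item The \emph{rounds} $p=1,\dots,v$. Round $p$ consists of the \emph{long} layer $\Om_p$ followed by the $r-3$ \emph{short} layers
$$
\underbrace{L,\dots,L}_{p-1},\ a_1^{(p)},\dots,a_{d-1}^{(p)},\ \underbrace{L,\dots,L}_{v-p}.
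$$
\item One last short layer $L$.
\end{enumerate}
All parts of $g$ exceed $r$. We use the same names for the layers and for the corresponding moves.

To define $\la$, let
$$
s_0=(v-1)L,\qquad s_1=\dots=s_{v-1}=(v-2)L,\qquad s_v=vL,
$$
and
$$
s_{r-m}=\sum_p a_m^{(p)}-b_m+b_{m-1}\qquad(1\le m\le d).
$$
For $0\le j\le r-1$ put
\begin{equation}\label{target}
t_j=Gj+\chi(j<v)\big(\Om_{j+1}-(r-1-j)\big)+\min(j,v)+s_j .
\end{equation}
Each $t_j$ is within $M$ of $Gj+\chi(j<v)\Om_{j+1}$, so the $t_j$ are distinct and positive. Let $\la$ be the partition with $B(\la)=\{t_0,\dots,t_{r-1}\}$.

The $s_j$ add up to the sum of the short layers, and $\sum_j\min(j,v)=\sum_{j<v}(r-1-j)$. Hence $|\la|$ equals the sum $n$ of the parts of $g$. Note that $n$ is bounded by a polynomial in $r$. Since $G$ and $L$ are even,
\begin{equation}\label{parity}
n\equiv\binom r2+1\pmod 2 .
\end{equation}

\begin{thm}\label{reduce}
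For the pair $(\la,g)$ constructed from a system,
$$
c(R_\la,Q_g)=(-1)^{\binom r2+\binom v2}\gap .
$$
\end{thm}

The proof occupies the next section.

\section{The histories of a system}\label{hist}

We will determine all histories of type $g$ which end at $B(\la)$. One remark will be used repeatedly. A high bead rises by at most one in any move, and every layer exceeds $r$. So \emph{every move must raise some low bead}. In particular, before the end of a history the head is never the lowest bead.

We begin with the launches.

\begin{lem}\label{launch}
In any history of type $g$, the following hold after $i$ launches, where $0\le i\le r-1$.
\begin{enumerate}
\item[(a)] There are $r-i$ beads, called the \emph{pool}, in positions less than $r+i$. Write the sum of their positions as $\binom{r-i}2+\eta_i$. Then $0\le\eta_i<L$.
\item[(b)] For $1\le j\le i$, the $j$th launch has sent one bead from the pool to $G(r-j)+\eta_{j-1}-\eta_j$, and this bead has not moved since. All these beads are high.
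\end{enumerate}
\end{lem}

\begin{proof}
We induct on $i$, the case $i=0$ being clear. Before the $i$th launch all low beads are in the pool. The size of the launch is too small to carry any of them as far as a bead launched earlier. In both types of move, some low bead ends at or above the new head $h'$. So $h'$ is below the beads launched earlier, and these stay fixed and remain high.

Now single out one low bead. In type (B), take the low bead which moves. In type (A), take the highest low bead if it starts at or above $h'$, and the leader otherwise. By the definition of a move, every other bead of the pool ends at most one position above the previous top of the pool. This gives (a), since fewer than $r$ positions, each less than $2r$, add up to less than $L$. The position of the chosen bead is then determined by the size of the move, and it is the one given in (b). It is at or above $h'$, so the bead is high.
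\end{proof}

We will only need exact information about the launches when the nonzero $\eta_i$ are isolated.

\begin{lem}\label{isolated}
Let $\eta_0,\dots,\eta_{r-1}$ be nonnegative integers such that $\eta_0=\eta_{r-1}=0$ and no two consecutive terms are nonzero. If some $\eta_i>1$, then no sequence of launches produces these numbers. Otherwise exactly one does. It has sign $(-1)^{\sum\eta_i}$ and leaves the head on the last bead launched.
\end{lem}

\begin{proof}
Suppose $i\ge1$ and $\eta_i=0$. Then the pool after launch $i$ occupies $0,\dots,r-i-1$. Beads never descend, so these beads have never moved. Thus launch $i$ moves only the highest bead of the pool, which must be the leader. This is possible exactly when that bead is low, that is, when the head was not in the pool. The move is positive and leaves the head on the launched bead.

Suppose $\eta_i\neq0$, so that $\eta_{i-1}=\eta_{i+1}=0$. Before launch $i$ the pool occupies $0,\dots,r-i$ and all its beads are low. By the previous paragraph, applied to launch $i+1$, the head must not be in the pool after launch $i$. So the launched bead is the leader, and no other bead moves. The beads at $0,\dots,r-i-2$ are unmoved since $\eta_{i+1}=0$, and launching the bead at $r-i$ would give $\eta_i=0$. So the leader starts at $r-i-1$. It passes one bead, which makes the move negative, and $\eta_i=1$.

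In each case the move described is legal, so existence follows as well.
\end{proof}

From now on we give the beads names. The one launched at step $i$ is \emph{bead $r-i$}, and the one left in the pool is \emph{bead $0$}. So after the launches bead $j$ is within $L$ of $Gj$, and the $i$ highest beads have positions adding up to
\begin{equation}\label{top}
G(r-1)+\dots+G(r-i)-\eta_i .
\end{equation}
For $1\le m\le d$, we also refer to bead $r-m$ as the $m$th \emph{data bead}. These are the beads $v+1,\dots,r-1$. The \emph{rank} of a bead is its place from the bottom, the lowest having rank $1$.

\begin{lem}\label{rounds}
Consider a history of type $g$ which ends at $B(\la)$.
\begin{enumerate}
\item[(a)] Every short move is positive and preserves the order of the beads. Unless it is the final move, it lowers the rank of the head. It raises the leader by at least one, and distributes the rest of its size among the leader and the beads strictly between the leader and the old head. All such distributions are legal.
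\item[(b)] The long move of round $p$ carries bead $p-1$ from the lowest place to the highest, and raises each other bead by at most one.
\item[(c)] Bead $j$ ends at $t_j$.
\end{enumerate}
\end{lem}

\begin{proof}
We show by induction along the history that each long move raises all beads but one by at most one, and that each round begins with the head of rank at most $3$. We say that the exceptional bead \emph{carries} the layer. The condition on the head holds at the start of the first round by Lemma~\ref{launch}.

As long as these statements hold, bead $j$ is within $M$ of the sum of $Gj$ and the long layers it has carried. Indeed, the launches contribute an error less than $2r^2$, the long moves one of at most $vr<r^2$, and the short moves at most their total size. The long layers are multiples of $Gr$. So the beads are near distinct multiples of $G$, and any two of them are at least $2M$ apart.

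In a short move, then, no bead can reach the next one. Type (B) is impossible, since a low bead would have to pass the head. In type (A) we have $h'<h$, so nothing is pushed, and the restriction on the low beads above $h'$ holds automatically. The same goes for the final move. This gives (a). In particular, the $r-3$ short moves of a round leave the head with rank at most $3$.

So at a long move there are at most two low beads. If both were to move, then the move would have type (A), the lower one would be the leader, and the new head would be the lowest bead. We have seen that this is impossible. So exactly one low bead moves, which completes the induction.

Comparing the final positions with~\eqref{target} modulo $Gr$ gives (c). It also shows that the layers carried by bead $j$ add up to $\Om_{j+1}$ if $j<v$, and to $0$ otherwise. The $\Om_p$ are distinct, and the sum of any two exceeds $\Om_v$. So bead $p-1$ carries $\Om_p$ and nothing else. The numbers $G(p-1)+\Om_p$ increase with $p$ and exceed $Gr$, and (b) follows.
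\end{proof}

We can now describe a round of such a history. After its long move, bead $p-1$ is on top and bead $p$ is at the bottom. Denote the beads in between, from the top down, by $y_1,\dots,y_{r-2}$. They are
$$
\underbrace{p-2,\dots,0}_{p-1},\quad \underbrace{r-1,\dots,v+1}_{d},\quad \underbrace{v,\dots,p+1}_{v-p},
$$
so the $m$th data bead is $y_{p-1+m}$.

The head starts on the top bead if the long move has type (A), and lower otherwise. It descends at each of the $r-3$ short moves and must not reach the bottom bead. So after the $q$th short move it is on $y_q$ or $y_{q+1}$, and the $q$th short layer is shared between these two beads. Call the amount received by $y_{q+1}$ the \emph{spill} of the layer. The spill is positive exactly when the head ends on $y_{q+1}$. We obtain the following rule.
\begin{quote}
$(*)$\quad If a short layer has positive spill, or if the long move has type (B), then all later short layers of the round spill completely.
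\end{quote}
After a long move of type (A), each sequence of spills obeying $(*)$ comes from exactly one sequence of short moves. Let $\de_m^{(p)}$ be the spill of the layer $a_m^{(p)}$. This layer is shared between the $m$th and $(m+1)$st data beads.

\begin{proof}[Proof of Theorem~\ref{reduce}]
Fix a history which ends at $B(\la)$. We will show in four steps that it is determined by a solution of the system.

\emph{Step 1: the first data bead.} In round $p$ this bead receives the unspilled part of $a_1^{(p)}=2L$, together with the spill of the preceding short layer $L$ if there is one. By $(*)$ it receives at most $2L$, with equality exactly when $\de_1^{(p)}=0$. The bead starts at $G(r-1)-\eta_1$ and gains at most $v$ from the long moves. It must end at $t_{r-1}=G(r-1)+v+2vL$. So $\de_1^{(p)}=0$ for all $p$. By $(*)$, every long move has type (A), and the first $p-1$ short layers of round $p$ do not spill.

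\emph{Step 2: the last data bead.} Count the final move as part of round $v$. If $\de_{d-1}^{(p)}>0$, then this bead receives $\de_{d-1}^{(p)}\le2L$ from the short moves of round $p$. If $\de_{d-1}^{(p)}=0$, then it receives at most $L$, from the next layer. The bead starts at $G(v+1)+\eta_{d-1}-\eta_d$ and must end at $t_{v+1}=G(v+1)+v+2vL+1$. Since $\eta_{d-1}<L$, it must receive more than $2vL-L$ from the short moves. So $\de_{d-1}^{(p)}>0$ for all $p$. By $(*)$, the last $v-p$ short layers of round $p$ spill completely, and each round ends with the head of rank $2$.

These two steps show that, in round $p$, each $y_q$ which is not a data bead receives exactly $L$. The final move gives $L$ to bead $v$. So the short moves give exactly $s_j$ to bead $j$ for $j\le v$, and they give $s_{v+1}+\dots+s_{r-1}$ to the data beads together. Moreover, every long move has type (A) and starts with the head of rank $2$. For the first long move this holds because the rank is at most $2$ by Lemma~\ref{launch} and cannot be $1$. Thus the only freedom in a long move is the set of other beads which its leader pushes, and each push shortens the leader's jump by one.

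\emph{Step 3: the pushes.} Fix $j$ with $1\le j\le v+1$, and add up the final positions of beads $j,\dots,r-1$. Using~\eqref{top} and comparing with~\eqref{target}, we get
$$
U_j-D_j-\eta_{r-j}=\min(j,v)\,(r-j).
$$
Here $U_j$ is the number of times that a leader with name less than $j$ pushes a bead with name at least $j$, and $D_j$ is the number of times that a leader with name at least $j$ pushes a bead with name less than $j$. The right side is the largest possible value of $U_j$. So $U_j$ takes this value and $D_j=\eta_{r-j}=0$. Since this holds for all $j$,
$$
\eta_d=\dots=\eta_{r-1}=0,
$$
and in its long move bead $i$ pushes exactly the beads $i+1,\dots,r-1$. This move reverses $r-1$ pairs, so its sign is $(-1)^i$. The long moves together have sign $(-1)^{\binom v2}$.

\emph{Step 4: the equations.} Adding up the final positions of the first $m$ data beads now gives
\begin{equation}\label{cuts}
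\sum_{p=1}^v\de_m^{(p)}+\eta_m=b_m\qquad(1\le m\le d-1).
\end{equation}
Recall that $0\le\eta_m<L$. The case $m=1$ gives $\eta_1=0$.

Let $X$ be the set of $p$ with $\de_2^{(p)}>0$, and let $x_p=\chi(p\in X)$. The case $m=2$ shows that $|X|\ge k$. By $(*)$, each $p\in X$ has $\de_m^{(p)}=a_m^{(p)}$ for all $m\ge3$. So the case $m=e+4$ shows that $|X|=k$, that $\eta_{e+4}=0$, and that $\de_{e+4}^{(p)}=0$ for $p\notin X$. Using $(*)$ again, we conclude that
$$
\de_m^{(p)}=x_p\,a_m^{(p)}\qquad(3\le m\le e+4).
$$
For $m=i+2$, equation~\eqref{cuts} now reads
$$
L\sum_pC_{ip}x_p+\eta_{i+2}=Lc_i .
$$
So $\eta_{i+2}=0$ and $x$ is a solution of the system. For $m=e+3$ we get $\eta_{e+3}=1-x_1$.

The only $\eta_m$ which can be nonzero are therefore those with $m=2$, $e+3$, or $e+5$. No two of these are consecutive, so each is at most $1$ by Lemma~\ref{isolated}. On the other hand, $\sum_p\de_2^{(p)}\le kL$ and $\sum_p\de_{e+5}^{(p)}\le2vL$. So~\eqref{cuts} forces $\eta_2=\eta_{e+5}=1$, as well as $\de_2^{(p)}=x_pL$ and $\de_{e+5}^{(p)}=2L$ for all $p$.

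Thus $x$ determines all the $\eta_m$, and hence the launches by Lemma~\ref{isolated}. It also determines all pushes and spills, and so the whole history.

Conversely, let $x$ be a solution, so that it has exactly $k$ ones. The $\eta_m$ just listed are produced by a sequence of launches by Lemma~\ref{isolated}. The pushes of Step 3 are legal. The spills obey $(*)$, since in round $p$ they are zero before $a_2^{(p)}$ if $x_p=1$, or before $a_{e+5}^{(p)}$ if $x_p=0$, and complete from that layer on. Equations~\eqref{cuts} hold, so the resulting history ends at $B(\la)$.

The launches of this history have sign $(-1)^{2+(1-x_1)}$, the long moves have sign $(-1)^{\binom v2}$, and the short moves are positive. By Theorem~\ref{rule} and~\eqref{parity},
$$
c(R_\la,Q_g)=(-1)^{n+\binom v2+1}\sum_x(-1)^{x_1}=(-1)^{\binom r2+\binom v2}\gap . \qedhere
$$
\end{proof}

\section{Cancellation-free formulas}\label{formulas}

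We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\pi$ be the row word of $Q$. By~\eqref{good} and~\eqref{cPQ}, $c(P,Q)$ is a signed count of the tuples
\begin{equation}\label{terms}
(\si,I_1,\dots,I_k)
\end{equation}
in which $P(\si)=P$ and the $I_j$ cut $[n]$ into good intervals. These can be recognized in polynomial time, so $c\in\GapP$.

Conversely, given $f$ and $w$, take the two systems of Lemma~\ref{cook}. They have the same values of $r$ and $v$, so we can choose the one whose gap is $(-1)^{\binom r2+\binom v2}f(w)$. By Theorem~\ref{reduce}, the associated pair satisfies $c(R_\la,Q_g)=f(w)$. Since $n$ is polynomial in $r$, both tableaux can be written down in polynomial time.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{equiv}]
We use a theorem of Ogiwara and Hemachandra~\cite{OH}: the function $\max(f_0-f_1,0)$ lies in $\SP$ for all $f_0,f_1\in\SP$ if and only if $\cc{UP}=\cc{PP}$.

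Clearly (a) implies (b). In a cancellation-free formula we must have $c^+=\max(c,0)$. So (b) and Theorem~\ref{main} imply that $\max(f,0)\in\SP$ for every $f\in\GapP$, which gives (c). If (c) holds, then $\max(c,0)$ and $\max(-c,0)$ are in $\SP$ because $c\in\GapP$, and this gives (a).

Finally, $\cc{UP}\subseteq\cc{NP}\subseteq\cc{PP}$ and $\cc{PP}$ is closed under complementation. So (c) implies $\cc{NP}=\cc{coNP}$.
\end{proof}

Here is the precise consequence for involutions. It places no restriction on how the terms are paired, so it is not limited to splitting and merging.

\begin{cor}
Suppose that for all $P$ and $Q$ there is a sign-reversing involution on the terms~\eqref{terms} whose fixed points all have the same sign. Suppose also that one can decide in polynomial time whether a term is a fixed point. Then $\cc{UP}=\cc{PP}$.
\end{cor}

\begin{proof}
Counting the positive and the negative fixed points gives a cancellation-free formula.
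\end{proof}

One might hope for less, such as a criterion for vanishing or a rule for the absolute value. By definition, the languages $\{w:f(w)=0\}$ with $f\in\GapP$ form the class $\cc{C_=P}$, and the languages $\{w:f(w)>0\}$ form $\cc{PP}$.

\begin{cor}
Deciding whether $c(P,Q)=0$ is $\cc{C_=P}$-complete, and deciding whether $c(P,Q)>0$ is $\cc{PP}$-complete. If $|c|\in\SP$, then the polynomial hierarchy collapses to its second level.
\end{cor}

\begin{proof}
The first sentence is immediate from Theorem~\ref{main}. The second follows from the first and the following result of~\cite{IPP}: if the vanishing of an integer-valued function $f$ is $\cc{C_=P}$-hard under many-one reductions and $|f|\in\SP$, then the polynomial hierarchy collapses to its second level.
\end{proof}

The antipode of the graded dual of $\PSym$ has the transposed matrix in the dual basis. So all of these statements hold for the dual algebra too.

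\section{Future work and open problems}

The results above show that a general formula is not to be expected. They leave open where the boundary between easy and hard cases lies.

\begin{enumerate}
\item We have used row superstandard tableaux, while the hook formula in~\cite{BS} concerns column superstandard ones. Transposition does not preserve the coefficients $c(P,Q)$ in general, so our proof does not transfer directly. Does Theorem~\ref{main} hold for column superstandard $P$?

\item We saw in Section~\ref{pr} that $c(R_\la,Q)$ can be computed in polynomial time when the number of rows of $\la$ is bounded. Is the same true of $c(P,Q)$ for an arbitrary tableau $P$ with a bounded number of rows? Is there a simple cancellation-free formula when $P$ has two rows?

\item Our argument uses the fact that the Knuth class of $R_\la$ is the set of linear extensions of a two-dimensional shape. Other sub-Hopf algebras of $\SSym$, such as the Hopf algebra of Baxter permutations, also have bases consisting of sums of linear extensions. Which of them have a $\GapP$-complete antipode?
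\end{enumerate}

\end{document}
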